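# Sharp asymptotics for special values of $L$-functions in an Artin–Schreier family of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract –** Griffon proved that the special $L$-values of the curves $y^2=x(x+16\gamma)(x+(t^{q^a}-t)^2)$ over $\mathbb F_q(t)$ satisfy $\log L^*=o(q^a)$. We show that $\log L^*=\frac{q^a}{a}(1+\log a)+O_q(q^{a/2})$, and that the exponent $1/2$ is optimal. We also extend his theorem to two large classes of additive polynomials. Finally, we deduce a Brauer–Siegel formula with square-root error term, and prove that the regulators of these curves grow like a power of the height in every odd characteristic.

*2020 Math. Subj. Classification:* 11G05, 11G40, 11L05, 14F22.

## Introduction

Let $q$ be a power of an odd prime $p$, and put $K=\mathbb F_q(t)$. The $L$-function of a nonisotrivial elliptic curve $E/K$ is a polynomial $L(E,T)$, say of degree $b(E)$. If it vanishes to order $\rho$ at $T=q^{-1}$, its *special value* $L^*(E,1)$ is the value of $(1-qT)^{-\rho}L(E,T)$ at that point. The Brauer–Siegel problem of Hindry and Pacheco [HP] leads one to study, in families, the ratio
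$$\Lambda(E):=\frac{\log L^*(E,1)}{\log q^{b(E)}}.$$

Fix $\gamma\in\mathbb F_q^\times$. To a separable additive polynomial $\wp\in\mathbb F_q[t]$ of degree $>1$ we attach the curve
$$E_\wp:\quad y^2=x(x+16\gamma)(x+\wp(t)^2),$$
written $E_a$ when $\wp=\wp_a:=t^{q^a}-t$. These curves $E_a$ were studied by Pries and Ulmer [PU].

The main theorem of Griffon [Gri] is that $\Lambda(E_a)\to0$ as $a\to\infty$. Similar limits have since been obtained for other Artin–Schreier families [GdW, GU, AGTT] and for further Kummer families [Ul19]. For $E_a$, the best estimate we know of comes from the proof of [Gri, Thm. 6.2], which yields $R(a)\ll_q a^{1/2}q^{3a/4}$ in the notation below. We obtain the optimal exponent.

**Theorem A –** *Write*
$$\log L^*(E_a,1)=\frac{q^a}{a}(1+\log a)+R(a).$$

*(i) There is an absolute constant $C$ such that $|R(a)|\le C\,p\,q^{a/2}\log q$ for all $q,\gamma,a$.*

*(ii) For all $q$ and $\gamma$, one has $\displaystyle\limsup_{a\to\infty}\frac{a\,R(a)}{q^{a/2}\log a}\ge\frac12$.*

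In particular,
$$\Lambda(E_a)=\frac{1+\log a}{3a\log q}+O(p\,q^{-a/2}).$$
So Griffon's limit holds uniformly in $p,q,a,\gamma$ as $q^a\to\infty$ with $q^a\ge p^3$. (The upper bound displayed in [Gri, Thm. 6.1] should be read as $O(\log\log b/\log b)$, which is what its proof gives.) Theorem 4.3 shows that $q^{a/2}(\log a)/a$ is the exact order of $R(a)$ in a signed average.

Our second result concerns other additive polynomials.

**Theorem B –** *(i) If the roots of $\wp$ lie in $\mathbb F_{q^a}$, then*
$$\log L^*(E_\wp,1)=\frac{\deg\wp}{a}(1+\log a)+O(p\,q^{a/2}\log q).$$
*For fixed $q$, it follows that $\Lambda(E_\wp)\to0$ whenever $q^{-a/2}\deg\wp\to\infty$.*

*(ii) Let $h=\sum c_iX^i\in\mathbb F_q[X]$ be a nonconstant divisor of $X^\nu-1$, let $a\ge\nu$, and put $\wp=\sum c_it^{q^{ai}}$. Then*
$$|\Lambda(E_\wp)|\ll_q \frac{\log 2a}{a}+q^{-a/(2\nu+2)}.$$

Every $h$ with $h(0)\ne0$ divides some $X^\nu-1$, and so defines a family in which $\Lambda\to0$. Griffon's family is the case $h=X-1$, and $h=(X-1)^k$ gives the iterates of $\wp_a$. In (ii), $\deg\wp$ may be an arbitrarily small power of the order of the splitting field of $\wp$.

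Let $H$, $\mathrm{Reg}$ and Ш denote the exponential differential height, the regulator and the Tate–Shafarevich group. Griffon deduced from his theorem that $\log(|\text{Ш}|\,\mathrm{Reg})\sim\log H$ for the curves $E_a$. We refine this in two ways.

**Theorem C –** *Put $\kappa=2+2/p$ if $\gamma$ is a square in $\mathbb F_{q^a}$, and $\kappa=2$ otherwise. Then*
$$\log\big(|\text{Ш}(E_a)|\,\mathrm{Reg}(E_a)\big)=\log H(E_a)+\frac{q^a}{a}\big(\log a+1-\kappa\log2\big)+O_q(q^{a/2}).$$
*Moreover, for fixed $q$ and $a\to\infty$,*
$$\mathrm{Reg}(E_a)\ge H(E_a)^{\frac{2}{3(p-1)}-o(1)}.$$

By contrast, the regulator is $1$ in the family of [GdW].

Some questions remain open. The bounds in Theorem A differ by a factor $a/\log a$. We do not prove that $\Lambda(E_\wp)\to0$ for arbitrary additive polynomials, and we do not claim that the exponent in the regulator bound is optimal.

The paper is organised as follows. Sections 1 to 3 collect what we need about the curves, Kloosterman sums and the $L$-function. As in [Gri], the problem becomes that of summing $\log(4\sin^2\theta)$ over Kloosterman angles. Griffon does so through a discrepancy bound. In section 4 we use instead that this function on $\mathrm{SU}(2)$ is singular only at the centre. Its character expansion then converges fast enough to be estimated term by term, with only a logarithmic loss. Section 5 determines the $\ell$-primary part of $\text{Ш}(E_a)$ for all $\ell\nmid 2p$, and section 6 proves Theorem C.

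## 1. The elliptic curves $E_\wp$

*Implied constants are absolute unless a subscript indicates otherwise. We write $Q=q^a$, $g=(p-1)/2$, and $F=\mathbb Q(\zeta_p+\zeta_p^{-1})$, a totally real field of degree $g$.*

### 1.1. Bad reduction and invariants

The polynomials $\wp$ and $\wp^2-16\gamma$ are squarefree, so the computation of [Gri, §1.1] applies to every $\wp$. The given model is minimal at all finite places. The bad fibres have type $\mathbf I_4$ at the divisors of $\wp$, type $\mathbf I_2$ at the divisors of $\wp^2-16\gamma$, and split type $\mathbf I_{4\deg\wp}$ at $\infty$. Hence
$$b(E_\wp)=3(\deg\wp-1),\qquad H(E_\wp)=q^{\deg\wp}.$$

### 1.2. The BSD formula

Pries and Ulmer [PU] proved the BSD conjecture for $E_a$ (see also [Gri, Thm. 1.5]). Thus $\text{Ш}(E_a)$ is finite and
$$|\text{Ш}(E_a)|\cdot\tau(E_a)\,\mathrm{Reg}(E_a)=|E_a(K)_{\rm tors}|^2\,q^{Q-1}L^*(E_a,1),\tag{1.1}$$
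where $\tau$ is the Tamagawa number. One also has $|E_a(K)_{\rm tors}|\ll_q1$ by [Gri, Prop. 1.6].

## 2. Kloosterman sums

### 2.1. Angles

For a finite field $\mathbb F$ of characteristic $p$, put $\psi_{\mathbb F}(x)=\zeta_p^{\mathrm{tr}_{\mathbb F/\mathbb F_p}(x)}$. For $\alpha\in\mathbb F^\times$, Weil's bound allows us to write
$$\mathrm{Kl}_{\mathbb F}(\alpha):=-\sum_{x\in\mathbb F^\times}\psi_{\mathbb F}(x+\alpha/x)=2|\mathbb F|^{1/2}\cos\theta_{\mathbb F}(\alpha),\qquad \theta_{\mathbb F}(\alpha)\in[0,\pi].$$
Passing to an extension of $\mathbb F$ of degree $j$ multiplies the angle by $\pm j$ modulo $2\pi$. We set
$$\Delta_{\mathbb F}(\alpha)=4|\mathbb F|-\mathrm{Kl}_{\mathbb F}(\alpha)^2,\qquad w(\theta)=\log(4\sin^2\theta),\qquad \theta_a(\beta)=\theta_{\mathbb F_{q^a}}(\gamma\beta^2).$$

The following is a version of [Gri, Thm. 4.1].

**Lemma 2.1 –** *The number $\Delta_{\mathbb F}(\alpha)$ is a totally positive integer of $F$, prime to $p$. One has $\sin^2\theta_{\mathbb F}(\alpha)\ge(4|\mathbb F|)^{-g}$, and hence $|w(\theta_{\mathbb F}(\alpha))|\ll p\log|\mathbb F|$.*

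*Proof:* We have $\mathrm{Kl}_{\mathbb F}(\alpha)\equiv1 \bmod (1-\zeta_p)$, so $\Delta_{\mathbb F}(\alpha)$ is nonzero and prime to $p$. By Weil's bound, its $g$ conjugates lie in $(0,4|\mathbb F|]$. Their product is at least $1$, so $\Delta_{\mathbb F}(\alpha)\ge(4|\mathbb F|)^{1-g}$. ∎

### 2.2. The Kloosterman sheaf

Let $\ell\ne p$ be a prime, and $\mathcal O_\lambda$ the completion of $\mathbb Z[\zeta_p]$ at a prime $\lambda\mid\ell$. We use the following facts from [Ka88, 4.1.1, 7.4.3, 10.4.5, 11.1].

- There is a lisse sheaf $\mathcal K$ of free $\mathcal O_\lambda$-modules of rank $2$ on $\mathbb G_m/\mathbb F_p$, whose stalk at $\alpha$ is $H^1_c(\mathbb G_{m,\overline{\mathbb F}_p},\mathcal L_{\psi(x+\alpha/x)})$.
- It is pure of weight $1$. The Frobenius at $\alpha\in\mathbb F^\times$ has trace $\mathrm{Kl}_{\mathbb F}(\alpha)$ and determinant $|\mathbb F|$.
- It is tame at $0$, and its geometric monodromy group over $\overline{\mathbb Q}_\ell$ is $\mathrm{SL}_2$.
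- On its pullback $\mathcal G_\alpha$ under $c\mapsto\alpha c^2$, the wild inertia group at $\infty$ acts through the two characters $\mathcal L_{\psi(\pm2\sqrt\alpha\,c)}$.

As $\mathrm{SL}_2$ is connected, it is also the geometric monodromy group of $\mathcal G_\alpha$. The Frobenius traces of $\mathrm{Sym}^{2n}(\mathcal G_\alpha)(n)$ are the values, at the Kloosterman angles, of
$$\chi_n(\theta)=\frac{\sin(2n+1)\theta}{\sin\theta}=\sum_{|j|\le n}e^{2ij\theta}.$$

**Proposition 2.2 –** *Let $n\ge1$.*

*(i) There are at most $2n+1$ complex numbers $z_{n,j}$, of modulus $\le1$ and independent of $a$, such that*
$$\sum_{\beta\in\mathbb F_Q^\times}\chi_n(\theta_a(\beta))=-\sqrt Q\,Z_n(a),\qquad\text{where } Z_n(a):=\sum_jz_{n,j}^a.$$

*(ii) For every additive subgroup $V\subset\mathbb F_Q$, one has $\big|\sum_{\beta\in V\smallsetminus\{0\}}\chi_n(\theta_a(\beta))\big|\le(2n+1)\sqrt Q$.*

*(iii) If $\alpha\ne0$ has degree $m$ over $\mathbb F_Q$, then $\big|\sum_{c\in\mathbb F_Q^\times}\chi_n(\theta_{\mathbb F_{Q^m}}(\alpha c^2))\big|\le(2n+1)^m\sqrt Q$.*

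For $V=\mathbb F_Q$, the bound (ii) appears in the proof of [Gri, Prop. 5.7], where it is derived from [FL].

*Proof:* Consider a lisse $\overline{\mathbb Q}_\ell$-sheaf of rank $r>1$ on $\mathbb G_m/\mathbb F$ which is pure of weight $0$, geometrically irreducible, tame at $0$, and has breaks $\le1$ at $\infty$. Its $H^0_c$ and $H^2_c$ vanish, and $\dim H^1_c\le r$ by the Grothendieck–Ogg–Shafarevich formula. By [Del], the Frobenius eigenvalues on $H^1_c$ have modulus $\le|\mathbb F|^{1/2}$.

For (i), apply this and the trace formula to $\mathrm{Sym}^{2n}(\mathcal G_\gamma)(n)$ over $\mathbb F_q$.

For (ii), write the indicator function of $V$ as an average of characters $\beta\mapsto\psi_{\mathbb F_Q}(\delta\beta)$. Then apply the above to the twists of the same sheaf by $\mathcal L_{\psi(\delta\beta)}$.

For (iii), take the tensor induction of $\mathrm{Sym}^{2n}(\mathcal G_\alpha)(n)$ from $\mathbb G_m/\mathbb F_{Q^m}$ to $\mathbb G_m/\mathbb F_Q$ (see [RL] for this device). Its trace at $c\in\mathbb F_Q^\times$ is the summand in (iii). Geometrically it is $\bigotimes_i\mathrm{Sym}^{2n}\mathcal G_{\alpha_i}$, where $\alpha_1,\dots,\alpha_m$ are the distinct conjugates of $\alpha$.

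The quotients of the two wild characters of $\mathcal G_{\alpha_i}$ are $\mathcal L_{\psi(\pm4\sqrt{\alpha_i}c)}$, and they determine $\alpha_i$. So no $\mathcal G_{\alpha_i}$ is a twist of another by a sheaf of rank one. By the Goursat–Kolchin–Ribet criterion [Ka90, 1.8.2], $\bigoplus_i\mathcal G_{\alpha_i}$ has geometric monodromy group $\mathrm{SL}_2^m$. The tensor product is therefore geometrically irreducible, and the first paragraph applies with $r=(2n+1)^m$. ∎

### 2.3. Small angles

For an integer $k\ge1$ and $|z|\le1$, consider the Fejér kernel
$$\Phi_k(z)=1+2\,\mathrm{Re}\sum_{j=1}^{k}\Big(1-\frac jk\Big)z^j,\qquad\text{so that}\qquad \frac{\Phi_k(e^{2ix})}{k}=\Big(\frac{\sin kx}{k\sin x}\Big)^2.$$
One has $0\le\Phi_k\le k$, and $\Phi_k/k\le\Phi_{k'}/k'$ when $k'\mid k$. Both statements are clear on the unit circle and extend to the disc by the maximum principle.

**Corollary 2.3 –** *If $\alpha\neq0$ has degree $m$ over $\mathbb F_Q$, then the number of $c\in\mathbb F_Q^\times$ with $|\sin2\theta_{\mathbb F_{Q^m}}(\alpha c^2)|\le1/k$ is $O\big(Q/k+(4k)^m\sqrt Q\big)$.*

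*Proof:* If $|\sin2\theta|\le1/k$, then $\Phi_k(e^{4i\theta})\ge4k/\pi^2$. We also have
$$\Phi_k(e^{4i\theta})=1+\sum_{j=1}^{k-1}\Big(1-\frac jk\Big)\big(\chi_{2j}(\theta)-\chi_{2j-1}(\theta)\big).$$
Sum over $c$ and apply Proposition 2.2(iii). ∎

## 3. The $L$-function

Write $\wp=\sum b_it^{p^i}$, and let $V_\wp\subset\overline{\mathbb F}_q$ be the kernel of $\beta\mapsto\sum(b_i\beta)^{1/p^i}$. On any finite extension $\mathbb F$ of $\mathbb F_q$, this map is adjoint to $\wp$ for the trace form. Hence $V_\wp\cap\mathbb F$ is the orthogonal complement of $\wp(\mathbb F)$, and
$$|\{t\in\mathbb F:\wp(t)=z\}|=\sum_{\beta\in V_\wp\cap\mathbb F}\psi_{\mathbb F}(\beta z)\qquad(z\in\mathbb F).\tag{3.1}$$
Taking $z=0$ shows that $|V_\wp|=\deg\wp$, and that $V_\wp\subset\mathbb F$ if $\wp$ splits over $\mathbb F$.

Let $P_\wp$ be the set of Galois orbits over $\mathbb F_q$ in $V_\wp\smallsetminus\{0\}$. For $v\in P_\wp$ and any $\beta\in v$, put
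$$\mathbb F_v=\mathbb F_q(\beta),\qquad d_v=[\mathbb F_v:\mathbb F_q],\qquad \theta_v=\theta_{\mathbb F_v}(\gamma\beta^2),\qquad \Delta_v=\Delta_{\mathbb F_v}(\gamma\beta^2).$$
For $\wp=\wp_a$ we have $V_\wp=\mathbb F_Q$, and we write $P_q(a)$ for $P_\wp$. In that case the next result is due to Griffon, whose proof we follow.

**Proposition 3.1 –** *One has $\displaystyle\log L^*(E_\wp,1)=\sum_{v\in P_\wp}\big(\log d_v+w(\theta_v)\big)$.*

*Proof:* Let $\mathbb F=\mathbb F_{q^n}$, with quadratic character $\eta$. By §1.1, the coefficient of $T^n/n$ in $\log L(E_\wp,T)$ is
$$1-\sum_{x,t\in\mathbb F}\eta\big(x(x+16\gamma)(x+\wp(t)^2)\big).$$
According to [Gri, Prop. 3.3], the sum $\sum_{x,z\in\mathbb F}\eta(x(x+16\gamma)(x+z^2))\psi_{\mathbb F}(\beta z)$ equals $1$ if $\beta=0$, and $\mathrm{Kl}_{\mathbb F}(\gamma\beta^2)^2-|\mathbb F|$ otherwise. By (3.1), the coefficient is therefore $-q^n\sum_{\beta\in V_\wp\cap\mathbb F^\times}\chi_1(\theta_{\mathbb F}(\gamma\beta^2))$. Grouping the $\beta$ into orbits gives
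$$L(E_\wp,T)=\prod_{v\in P_\wp}\ \prod_{j=-1}^{1}\big(1-e^{2ij\theta_v}(qT)^{d_v}\big).$$
Since $\sin\theta_v\ne0$, the factor at $v$ has a simple zero at $T=q^{-1}$. It contributes $4d_v\sin^2\theta_v$ to the special value. ∎

## 4. Bounds on the special value

### 4.1. Proof of Theorems A(i) and B(i)

For $0<\theta<\pi$, one has
$$w(\theta)=-\sum_{n\ge1}\frac{2\cos2n\theta}{n}=-\sum_{n\ge1}\frac{\chi_n(\theta)-\chi_{n-1}(\theta)}{n}.$$
Since $|\chi_n(\theta)|\le1/\sin\theta$, summation by parts gives, for every $N\ge1$,
$$w(\theta)-1=-\sum_{n=1}^{N}\frac{\chi_n(\theta)}{n(n+1)}+O\Big(\frac1{N\sin\theta}\Big).$$

Let $V$ be an additive subgroup of $\mathbb F_Q$, and let $N\ge(4Q)^g$. At $\theta=\theta_a(\beta)$ the error term is $O(Q^{-1/2})$, by Lemma 2.1. Therefore
$$\sum_{\beta\in V\smallsetminus\{0\}}\big(w(\theta_a(\beta))-1\big)=-\sum_{n=1}^N\frac1{n(n+1)}\sum_{\beta\in V\smallsetminus\{0\}}\chi_n(\theta_a(\beta))+O(\sqrt Q).\tag{4.1}$$
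Take $N=(4Q)^g$. By Proposition 2.2(ii), the right-hand side is $\ll\sqrt Q\log N\ll p\sqrt Q\log Q$.

Now let $V=V_\wp\subset\mathbb F_Q$. At most $2\sqrt Q$ elements of $V$ have degree $<a$, and each contributes $O(p\log Q)$ to the left-hand side of (4.1). Removing them and dividing by $a$, we get
$$\sum_{v\in P_\wp,\ d_v=a}\big(w(\theta_v)-1\big)\ll p\sqrt Q\log q.\tag{4.2}$$

There are $(\deg\wp+O(\sqrt Q))/a$ orbits of size $a$. By (4.2), their total contribution in Proposition 3.1 is
$$\frac{\deg\wp}a(1+\log a)+O(p\sqrt Q\log q).$$
For each $d\le a/2$ there are at most $q^d/d$ orbits of size $d$, and each contributes $O(pd\log q)$. These add up to $O(p\sqrt Q\log q)$. This proves Theorem B(i), and Theorem A(i) is the case $\wp=\wp_a$. ∎

### 4.2. The remainder on average

In this subsection $q$ and $\gamma$ are fixed. Put
$$u(a)=\frac{aR(a)}{q^{a/2}},\qquad \sigma(a)=q^{-a/2}\sum_{\beta\in\mathbb F_{q^a}^\times}\big(w(\theta_a(\beta))-1\big).$$

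**Lemma 4.1 –** *One has $\ \mathbf 1_{2\mid a}\log a-O_q(1)\le u(a)-\sigma(a)\le O_q(\log2a)$.*

*Proof:* The number of closed points of $\mathbb G_m/\mathbb F_q$ of degree $d$ is $(q^d-\mathbf 1_{2\mid d}\,q^{d/2})/d+O(q^{d/3})$. Hence
$$\sum_{v\in P_q(a)}(1+\log d_v)=\frac Qa(1+\log a)+\frac{\sqrt Q}{a}\big(\mathbf 1_{2\mid a}\log a+O_q(1)\big).$$
By (4.2), applied to $\wp_d$ for the proper divisors $d$ of $a$, the sum of $w(\theta_v)-1$ over the $v$ with $d_v<a$ is $O_q(Q^{1/4})$. Proposition 3.1 now gives
$$u(a)=\sigma(a)+\mathbf 1_{2\mid a}\log a+s(a)+O_q(1),\qquad s(a):=-\frac1{\sqrt Q}\sum_{\substack{\beta\in\mathbb F_Q^\times\\ \deg\beta<a}}w(\theta_a(\beta)).$$
As $w\le\log4$, we have $s(a)\ge-2\log4$.

It remains to bound $s(a)$ from above. By Lemma 2.1, the $\beta$ of degree $\le a/3$ contribute $O_q(1)$. For $\beta$ of degree $a/2$, we have $\sin\theta_a(\beta)=|\sin2\theta_{a/2}(\beta)|$. Apply Corollary 2.3 over $\mathbb F_{q^{a/2}}$, with $\alpha=\gamma$, $m=1$ and $k=a$. It shows that this sine is $\le1/a$ for only $O_q(\sqrt Q/a)$ values of $\beta$. For these values $-w\ll_qa$, and for the others $-w\le2\log a$. Thus $s(a)\le O_q(\log2a)$. ∎

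Let $A$ be a power of $2$, and put $B=(4q)^g$ and $N=B^A$. By (4.1) and Proposition 2.2(i),
$$\sigma(a)=\sum_{n=1}^N\frac{Z_n(a)}{n(n+1)}+O(1)\qquad(1\le a\le A).\tag{4.3}$$
The next lemma limits the clustering of the $z_{n,j}$. Its proof is modelled on Brumer's bound for analytic ranks [Bru].

**Lemma 4.2 –** *For $n\le N$ and $|\zeta|\le1$, one has $\sum_j\Phi_A(\zeta z_{n,j})\ll_qAn/\log2n$.*

*Proof:* For $n<B$ this follows from $\Phi_A\le A$. Otherwise, let $M$ be the largest power of $2$ with $B^M\le n$. Then $M\mid A$ and $M\gg_q\log2n$.

The bound $|\chi_n(\theta)|\le1/\sin\theta$ and Lemma 2.1 give $|Z_n(m)|\le q^{m/2}(4q^m)^{g/2}\le B^m$. Hence
$$\sum_j\Phi_A(\zeta z_{n,j})\le\frac AM\sum_j\Phi_M(\zeta z_{n,j})\le\frac AM\Big(2n+1+2\sum_{m\le M}B^m\Big)\ll\frac{An}M.\qquad∎$$

**Theorem 4.3 –** *As $A\to\infty$ through powers of $2$,*
$$\Big(\frac14-o(1)\Big)A\log A\le\sum_{a\le A}\Big(1-\frac aA\Big)u(a)\ll_qA\log A,\qquad\text{and}\qquad \frac1A\sum_{a\le A}u(a)^2\ll_qA.$$

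The second estimate says that, in mean square, $R(a)$ is at most of order $\sqrt{q^a/a}$. This is the order of the square root of the rank of $E_a(K)$.

*Proof:* The numbers $Z_n(a)$ are real, and
$$\sum_{a\le A}\Big(1-\frac aA\Big)Z_n(a)=\frac12\sum_j\big(\Phi_A(z_{n,j})-1\big).$$
This is at least $-(2n+1)/2$, and by Lemma 4.2 it is at most $O_q(An/\log2n)$. Since $\log N\ll_qA$, formula (4.3) gives
$$-O_q(A)\le\sum_{a\le A}\Big(1-\frac aA\Big)\sigma(a)\le O_q(A\log A).$$
Together with Lemma 4.1, this proves the first assertion.

Next, Lemma 4.2 gives
$$\sum_{a\le A}\Big(1-\frac aA\Big)Z_n(a)^2\le\frac12\sum_{j,j'}\Phi_A(\overline{z_{n,j'}}\,z_{n,j})\ll_q\frac{An^2}{\log2n}.$$
By (4.3) and Minkowski's inequality,
$$\Big(\sum_{a\le A/2}\sigma(a)^2\Big)^{1/2}\ll_q\sqrt A\,\sum_{n\le N}\frac1{n\sqrt{\log2n}}\ll_qA.$$
Replacing $A$ by $2A$ and using Lemma 4.1 proves the second assertion. ∎

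Since $\sum_{a\le A}(1-a/A)\log a\sim\frac12A\log A$, the lower bound in Theorem 4.3 forces $\limsup u(a)/\log a\ge1/2$. This is Theorem A(ii).

### 4.3. Proof of Theorem B(ii)

The $Q$-th power map commutes with multiplication by $\mathbb F_q$, and $h$ divides $X^\nu-1$. So the roots of $\wp$ lie in $\mathbb F_{Q^\nu}$. It follows from §3 that $V=V_\wp$ is a nonzero $\mathbb F_Q$-subspace of $\mathbb F_{Q^\nu}$.

For $\beta\in V\smallsetminus\{0\}$ with orbit $v$, write $d_\beta=d_v$ and $\theta_\beta=\theta_v$. Proposition 3.1 reads
$$\log L^*(E_\wp,1)=\sum_{\beta\in V\smallsetminus\{0\}}\frac{\log d_\beta+w(\theta_\beta)}{d_\beta}.\tag{4.4}$$
Each summand is $O_q(1)$ by Lemma 2.1.

Let $k=\lfloor\min(a,\frac14Q^{1/(2\nu+2)})\rfloor$. If $k=0$, the bound just given already proves the theorem, so assume $k\ge1$. Call $\beta$ *exceptional* if $d_\beta\le a/2$ or $\sin\theta_\beta\le1/(2a^2k)$. Since $d_\beta\le a\nu\le a^2$, a nonexceptional summand in (4.4) is $O((\log2a)/a)$. It therefore suffices to show that there are $O(|V|/k)$ exceptional elements.

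At most $2\sqrt Q\ll|V|/k$ elements satisfy $d_\beta\le a/2$. We count the other exceptional elements on each line $\mathbb F_Q\beta_0\subset V$ separately. Put $\alpha=\gamma\beta_0^2$, and let $m\le\nu$ be its degree over $\mathbb F_Q$.

For $\beta=c\beta_0$, let $\theta^0$ be the angle of $\gamma\beta^2=\alpha c^2$ over the field $\mathbb F_q(\beta^2)$. Up to sign and modulo $2\pi$, the angle $\theta_\beta$ is $\theta^0$ or $2\theta^0$, while $\theta_{\mathbb F_{Q^m}}(\alpha c^2)$ is $j\theta^0$ for some $j\le a^2$. Hence
$$|\sin2\theta_{\mathbb F_{Q^m}}(\alpha c^2)|\le j\,|\sin2\theta^0|\le2a^2\sin\theta_\beta.$$
By Corollary 2.3, the line contains $O(Q/k+(4k)^\nu\sqrt Q)$ elements with $\sin\theta_\beta\le1/(2a^2k)$. This is $O(Q/k)$, because $(4k)^{\nu+1}\le\sqrt Q$. Summing over the $(|V|-1)/(Q-1)$ lines finishes the proof. ∎

## 5. The Tate–Shafarevich group

Consider the elliptic curve
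$$E_a^\circ:\quad Y^2=X\big(X^2+(\tfrac14\wp_a(t)^2-2\gamma)X+\gamma^2\big).$$
Its quotient by the $2$-torsion point $(0,0)$ is $E_a$, so $\text{Ш}(E_a^\circ)$ is finite.

Let $\lambda\mid\ell$ be as in §2.2. The ring $\mathcal O_\lambda$ is unramified over $\mathbb Z_\ell$. For $v\in P_q(a)$ and $\beta\in v$, let $\mathrm{Fr}_v$ be the Frobenius of $\mathbb F_v$ acting on the stalk of $\mathcal K$ at $\gamma\beta^2$. Define $e_\lambda(v)$ to be the largest $e\ge0$ such that $\mathrm{Fr}_v$ is scalar modulo $\ell^e$. The characteristic polynomial of $\mathrm{Fr}_v$ has discriminant $-\Delta_v$, so
$$2e_\lambda(v)\le\mathrm{ord}_\lambda\Delta_v.\tag{5.1}$$

**Theorem 5.1 –** *For every $\ell\ne p$ and every $\lambda\mid\ell$,*
$$\text{Ш}(E_a^\circ)[\ell^\infty]\simeq\bigoplus_{v\in P_q(a)}\big(\mathbb Z/\ell^{e_\lambda(v)}\mathbb Z\big)^2.$$
*The map $\text{Ш}(E_a)\to\text{Ш}(E_a^\circ)$ induced by the dual isogeny is an isomorphism on odd parts, and its kernel has order at most $2$.*

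This resembles the description of Ш for a constant elliptic curve over its own function field, due to Milne [Mil] and studied by Cojocaru and Duke [CD]. The geometric construction below is that of [PU].

*Proof:* Let $C/\mathbb F_q$ be the smooth projective curve $\wp_a(y)=x+\gamma/x$. The étale group scheme $G=\ker\wp_a$, of order $Q$, acts on $C$ by translating $y$. The quotient is $\mathbb P^1$, and the action is free outside the two fixed points above $x=0,\infty$. Let $W$ be $C\times C$ minus the four fixed points of the diagonal action, and put $U=W/G$.

The function field of $U$ is generated by $x_1$, $x_2$ and $t=y_1-y_2$, subject to
$$(x_1-x_2)(x_1x_2-\gamma)=\wp_a(t)\,x_1x_2.$$
The substitution $X=x_1x_2$, $Y=\frac12(x_1+x_2)(X-\gamma)$ identifies it with the function field of $E_a^\circ$. So $U$ is birational to the minimal elliptic surface $\mathcal E$ of $E_a^\circ$. We use three facts from [Gro]: the isomorphism $\text{Ш}(E_a^\circ)\simeq\mathrm{Br}(\mathcal E)$, purity for Brauer groups of regular surfaces, and the birational invariance of the Brauer group for smooth projective surfaces.

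*Step 1: $\mathrm{Br}(\mathcal E)[\ell^\infty]=\mathrm{Br}(U)[\ell^\infty]$.* The left side consists of the $\ell$-primary classes over $\mathbb F_q(U)$ that are unramified at every divisorial valuation, so it lies in the right side.

Conversely, a class on the right pulls back to $\mathrm{Br}(W)=\mathrm{Br}(C\times C)$, and so becomes unramified over $\mathbb F_q(W)$. This extension is separable of degree $Q$. Hence each divisorial valuation of $\mathbb F_q(U)$ has a prolongation whose ramification index and residue degree are prime to $\ell$. The residues of the original class therefore vanish.

*Step 2: passage to cohomology.* Put $\Gamma=\mathrm{Gal}(\overline{\mathbb F}_q/\mathbb F_q)$, $\mu=\mathbb Q_\ell/\mathbb Z_\ell(1)$ and $\mathcal H=H^1(\overline C,\mathbb Z_\ell)$. Removing points from a smooth surface does not change its cohomology in degree $\le2$, and $|G|$ is prime to $\ell$. Hence
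$$H^i(\overline U,\mu)=H^i(\overline C\times\overline C,\mu)^G\qquad(i\le2).$$
We have $\mathcal H^G=0$ because $C/G=\mathbb P^1$. The Künneth formula and Poincaré duality then give $H^1(\overline U,\mu)=0$ and
$$H^2(\overline U,\mu)=\mathcal M\otimes\mathbb Q_\ell/\mathbb Z_\ell,\qquad\mathcal M:=\mathbb Z_\ell^2\oplus\mathrm{End}_G(\mathcal H),$$
where $\Gamma$ acts trivially on $\mathbb Z_\ell^2$. By the Hochschild–Serre spectral sequence, $H^2(U,\mu)=(\mathcal M\otimes\mathbb Q_\ell/\mathbb Z_\ell)^\Gamma$.

By the Kummer sequence, $\mathrm{Br}(U)[\ell^\infty]$ is the quotient of this group by a divisible subgroup. The quotient is finite by Step 1, so the subgroup is the maximal divisible one. Now apply the snake lemma to Frobenius minus $1$ acting on
$$0\to\mathcal M\to\mathcal M\otimes\mathbb Q_\ell\to\mathcal M\otimes\mathbb Q_\ell/\mathbb Z_\ell\to0.$$
It identifies $\mathrm{Br}(U)[\ell^\infty]$ with the torsion subgroup of the module of coinvariants $\mathrm{End}_G(\mathcal H)_\Gamma$.

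*Step 3: computation of the coinvariants.* Decomposing under the characters of $G$ gives
$$\mathcal H\otimes\mathcal O_\lambda=\bigoplus_{\beta\in\mathbb F_Q^\times}\mathcal H_\beta,\qquad\mathcal H_\beta=H^1_c\big(\mathbb G_{m,\overline{\mathbb F}_q},\mathcal L_{\psi(\beta(x+\gamma/x))}\big).$$
The substitution $x\mapsto x/\beta$ identifies $\mathcal H_\beta$ with the stalk of $\mathcal K$ at $\gamma\beta^2$, compatibly with the Frobenius of $\mathbb F_q(\beta)$.

The group $\Gamma$ permutes the summands of $\mathrm{End}_G(\mathcal H)\otimes\mathcal O_\lambda=\bigoplus_\beta\mathrm{End}(\mathcal H_\beta)$ along the orbits $v$. So the module of coinvariants is isomorphic to the direct sum, over $v$, of the cokernels of the maps $\varphi\mapsto\mathrm{Fr}_v\varphi-\varphi\mathrm{Fr}_v$ on $M_2(\mathcal O_\lambda)$.

Write $\mathrm{Fr}_v=s+\ell^eJ$, where $e=e_\lambda(v)$, the matrix $s$ is scalar, and $J$ is nonscalar modulo $\ell$. The centraliser of a nonscalar $2\times2$ matrix over a field has dimension $2$. So $\varphi\mapsto J\varphi-\varphi J$ has rank $2$ over both the residue field and the fraction field of $\mathcal O_\lambda$. Its elementary divisors are thus $1,1,0,0$, and the torsion of the cokernel at $v$ is $(\mathcal O_\lambda/\ell^e)^2$. Since $\mathcal O_\lambda/\mathbb Z_\ell$ is unramified, this proves the first assertion.

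*Step 4: the isogeny.* The statement on odd parts holds because the isogeny has degree $2$. The kernel is a quotient of the Selmer group of $E_a\to E_a^\circ$. This group consists of the classes in $K^\times/K^{\times2}$ which lie everywhere locally in the image of the usual descent map on $E_a^\circ$, given by $(X,Y)\mapsto X$ and $(0,0)\mapsto\gamma^2$.

At a finite place, $\gamma^2$ is a unit, and the equation of $E_a^\circ$ forces any nonzero $X$-coordinate to have even valuation. The Selmer group therefore lies in $\mathbb F_q^\times/\mathbb F_q^{\times2}$, which has order $2$. ∎

## 6. Application to the Brauer–Siegel formula and the regulator

### 6.1. The Brauer–Siegel formula

By (1.1) and Theorem A(i), the first assertion of Theorem C follows from the next lemma.

**Lemma 6.1 –** *One has $\log\tau(E_a)=\kappa\log2\cdot Q/a+O_q(\sqrt Q)$.*

*Proof:* The place $\infty$ contributes $\log4Q$. The polynomial $\wp_a$ has $Q/a+O(\sqrt Q)$ irreducible factors of degree $a$, and $O(\sqrt Q)$ other factors. At the former, the local Tamagawa number is $4$ if $\gamma$ is a square in $\mathbb F_Q$, and $2$ otherwise.

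Each irreducible factor of $\wp_a^2-16\gamma$ has local Tamagawa number $2$. The $2Q$ roots of this polynomial satisfy $t^Q=t\pm4\sqrt\gamma$. Hence they have degree $m$ over $\mathbb F_Q$, where $m=p$ if $\sqrt\gamma\in\mathbb F_Q$ and $m=2$ otherwise.

If such a root has degree $d$ over $\mathbb F_q$, then $d=me$ with $e=\gcd(a,d)$. The kernel of $\wp_a$ on $\mathbb F_{q^d}$ has order $q^e$, so at most $2q^e$ roots lie in $\mathbb F_{q^d}$. Thus all but $O(\sqrt Q)$ roots have degree $ma$, and there are $2Q/(ma)+O(\sqrt Q)$ irreducible factors. Adding the contributions gives the result. ∎

### 6.2. Squarefree parts of the discriminants

For $\beta\in\mathbb F_Q^\times$, let $\mathfrak d(\beta)$ be the product of the primes of $F$ at which $\Delta_{\mathbb F_Q}(\gamma\beta^2)$ has odd valuation. We write $\mathbf N$ for the absolute norm.

**Proposition 6.2 –** *For $y\ge1$, the number of $\beta\in\mathbb F_Q^\times$ with $\mathbf N\mathfrak d(\beta)\le y$ is $O_p(y^{1/2}Q^{5/6})$.*

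*Proof:* We first show that these $\beta$ give only $O_p(y)$ values of $\mathrm{Kl}=\mathrm{Kl}_{\mathbb F_Q}(\gamma\beta^2)$. There are $O_p(y)$ ideals of norm $\le y$, and each arises from $O_p(1)$ classes in $F^\times/F^{\times2}$. So there are $O_p(y)$ possibilities for the CM field $F'$ generated over $F$ by a root of $X^2-\mathrm{Kl}\cdot X+Q$.

Modulo the unique prime of $F$ above $p$, this polynomial is $X(X-1)$. That prime therefore splits in $F'$ as $\mathfrak P\overline{\mathfrak P}$, and one root $\pi$ generates a power of $\mathfrak P$ whose exponent is determined by $Q$. The quotient of two such numbers $\pi\in F'$ is a unit all of whose conjugates have modulus $1$, hence a root of unity. As $[F':\mathbb Q]=p-1$, each $F'$ accounts for $O_p(1)$ values of $\mathrm{Kl}=\pi+\overline\pi$.

Next, let $I$ be the number of pairs $(\beta,\beta')$ in $(\mathbb F_Q^\times)^2$ with $\theta_a(\beta)=\theta_a(\beta')$. Summing the nonnegative function $\Phi_k(e^{2i(\theta-\theta')})+\Phi_k(e^{2i(\theta+\theta')})$ over all pairs gives
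$$kI\le2\sum_{|j|<k}\Big(\sum_{\beta\in\mathbb F_Q^\times}\cos2j\theta_a(\beta)\Big)^2\ll Q^2+k^3Q.$$
Here we bounded the terms $|j|\le1$ trivially. For $j\ge2$ we used $2\cos2j\theta=\chi_j-\chi_{j-1}$ and Proposition 2.2(ii). Taking $k=\lfloor Q^{1/3}\rfloor$ gives $I\ll Q^{5/3}$.

By the Cauchy–Schwarz inequality, the number of $\beta$ in the statement is $\ll_p(yI)^{1/2}$. ∎

### 6.3. The lower bound on the regulator

Write $\tau$ and $\mathrm{Reg}$ for the invariants of $E_a$, and put $D=\prod_{v\in P_q(a)}\Delta_v$. Since $\sum_vd_v=Q-1$, Proposition 3.1 turns (1.1) into
$$|\text{Ш}(E_a)|\cdot\tau\,\mathrm{Reg}=|E_a(K)_{\rm tors}|^2\cdot D\cdot\prod_vd_v.\tag{6.1}$$
Thus $D$ is rational. By Lemma 2.1, it is a positive integer prime to $p$.

The number $\tau\,\mathrm{Reg}$ is an integer. Indeed, the points that meet the identity component of every fibre form a subgroup of index dividing $\tau$, and their height pairings with all of $E_a(K)$ are integers. By (6.1), the $p$-part of $|\text{Ш}(E_a)|$ therefore divides $|E_a(K)_{\rm tors}|^2\prod_vd_v$.

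Let $S$ be the prime-to-$p$ part of $|\text{Ш}(E_a^\circ)|$. Theorem 5.1 and (6.1) now give
$$\mathrm{Reg}\ge\frac{D}{2\tau S}.\tag{6.2}$$

Let $\mathfrak d_v$ be the product of the primes of $F$ at which $\Delta_v$ has odd valuation. Let $\mathfrak l$ be a prime of $F$ above $\ell\neq p$, and choose $\lambda\mid\mathfrak l$. By Theorem 5.1 and (5.1),
$$\mathrm{ord}_\ell(D/S)=\sum_v\big(\mathrm{ord}_\lambda\Delta_v-2e_\lambda(v)\big)\ge|\{v:\mathfrak l\mid\mathfrak d_v\}|.$$
Multiply by $\log\mathbf N\mathfrak l$ and sum over all such $\mathfrak l$. Since $\sum_{\mathfrak l\mid\ell}\log\mathbf N\mathfrak l=g\log\ell$, we obtain
$$g\log(D/S)\ge\sum_{v\in P_q(a)}\log\mathbf N\mathfrak d_v.$$

Apply Proposition 6.2 with $y=Q^{1/3}/a$. It shows that $(1-o(1))Q/a$ orbits $v$ of size $a$ satisfy $\mathbf N\mathfrak d_v>Q^{1/3}/a$. Therefore
$$\log(D/S)\ge\Big(\frac1{3g}-o(1)\Big)Q\log q=\Big(\frac2{3(p-1)}-o(1)\Big)\log H(E_a).$$
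By Lemma 6.1, $\log\tau=o(Q)$, so (6.2) completes the proof of Theorem C. ∎
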